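\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The unification type of lattice ordered groups]{Most general solutions of equations and the unification type of lattice ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Beynon, every finite system of equations has a most general solution in the variety of abelian lattice ordered groups. We determine what happens without commutativity. The variety of all lattice ordered groups has nullary unification type, and so does every variety containing a non-abelian totally ordered group that is free or solvable.

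On the other hand, if the totally ordered groups in a variety are all abelian, we show that its finitely presented members are projective, so that its type is unitary. This extends Beynon's theorem to every variety satisfying a law $x^ny^n=y^nx^n$. Together, the two results give the unification type of every variety of solvable lattice ordered groups.
\end{abstract}

\maketitle

\section{Equations in lattice ordered groups}

A lattice ordered group, or $l$-group, is a group with a lattice ordering that is preserved by multiplication on both sides. If the ordering is total, we speak of an $o$-group. We regard $l$-groups as algebras with the operations $\cdot$, ${}^{-1}$, $1$, $\vee$, $\wedge$, and we write $|a|=a\vee a^{-1}$. For a variety $\V$ of $l$-groups, $F_\V(m)$ denotes the free member of $\V$ on $m$ generators.

Let $\Sigma$ be a finite system of equations between $l$-group terms in the unknowns $x_1,\dots,x_s$. A \emph{solution}, or unifier, of $\Sigma$ in $\V$ is a tuple $(f_1,\dots,f_s)$ of elements of some $F_\V(m)$ that satisfies $\Sigma$. Its images under $l$-homomorphisms $F_\V(m)\to F_\V(m')$ are again solutions, called its \emph{instances}. A set of solutions is \emph{complete} if every solution is an instance of one of its members. A complete set is \emph{minimal} if no member is an instance of another. A solution that forms a complete set by itself is \emph{most general}.

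The variety $\V$ has \emph{unitary} unification type if every finite system has a most general solution. It has \emph{nullary} type if some finite system has no minimal complete set of solutions. The intermediate types are called finitary and infinitary, according as the minimal complete sets are always finite or not \cite{BS01}.

Finding the type of a variety is a basic problem of unification theory, and the answer is known for the closest relatives of $l$-groups. Beynon proved that finitely presented abelian $l$-groups are projective \cite{Be77}, which makes the abelian variety unitary; see \cite{Gh97} for the general role of projectivity. Distributive lattices are nullary \cite{Gh97}, as are non-abelian nilpotent varieties of groups \cite{AL94}. Marra and Spada showed that MV-algebras, which correspond to abelian $l$-groups with a strong unit, are nullary as well \cite{MS13}. As far as we know, the type has not been determined for the variety of all $l$-groups, or for any other non-abelian variety of $l$-groups.

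We will see that the type is always unitary or nullary (Proposition \ref{prop:dich}). It is nullary if $\V$ contains a non-abelian $o$-group that is free or solvable (Theorem \ref{th:null}), and unitary if $\V$ contains no non-abelian $o$-group (Theorem \ref{th:proj}). We do not prove that these two cases exhaust all varieties, although we know of no variety outside them.

\section{Free lattice ordered groups and their prime subgroups}

We collect some standard facts, for which we refer to \cite{Da95}. A convex $l$-subgroup $P$ of an $l$-group $F$ is \emph{prime} if its lattice of left cosets is totally ordered. We allow $P=F$. If $a,b\geq 1$ and $a\wedge b$ lies in a prime $P$, then $a\in P$ or $b\in P$. Preimages of primes under $l$-homomorphisms are prime, and every convex $l$-subgroup is an intersection of primes. We write $I(w)$ for the $l$-ideal generated by $w$, which is the convex $l$-subgroup generated by the conjugates of $w$.

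For a prime $P$, let $\sigma_P(a)$ be $1$, $0$ or $-1$ according as $aP>P$, $aP=P$ or $aP<P$. The map $\sigma_P$ turns joins and meets into maxima and minima, and
\begin{equation}\label{eq:sign}
\sigma_P(a^n)=\sigma_P(a)\quad (n\geq 1),\qquad \sigma_{gPg^{-1}}(a)=\sigma_P(g^{-1}ag).
\end{equation}
The normalizer $N(P)$ is an $l$-subgroup, since $(a\vee b)P$ is either $aP$ or $bP$. The quotient
\[ T_P=N(P)/P \]
is an $o$-group, and it lies in every variety that contains $F$.

Now let $F=F_\V(s)$, and let $G$ be the free group on the same generators $x_1,\dots,x_s$. We use the same symbol for an element of $G$ and its image in $F$. Every $a\in F$ has the form $\bigvee_i\bigwedge_j v_{ij}$ with $v_{ij}\in G$. Given a prime $P$, the coset $aP$ is then one of the cosets $v_{ij}P$. It follows that every conjugate of $P$ is a conjugate by an element of $G$. Moreover, $P$ is determined by the restriction of $\sigma_P$ to $G$.

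In this way the primes of $F$ are left invariant total preorderings of $G$. This description goes back to Conrad \cite{Co70}, and is developed for arbitrary varieties in \cite{CM20}. The correspondence between conjugation orbits of left orderings and $l$-ideals is studied by Clay \cite{Cl09}; we will use it in a situation where the orbits are finite.

We also need the geometric description of the abelian case. Let $L$ be a free abelian group of finite rank, and set $E=\mathrm{Hom}(L,\R)$, so that the elements of $L$ are linear functions on $E$. By the theorem of Baker and Beynon \cite{Be77}, the free abelian $l$-group $A(L)$ on a basis of $L$ consists of the continuous functions $E\to\R$ that agree with an element of $L$ on each cone of some finite complete rational fan.

A complete fan is \emph{unimodular} if each of its cones is spanned by part of a basis of $\mathrm{Hom}(L,\Z)$. We call the primitive generators of its rays its \emph{vertices}. To each vertex $r$ belongs a \emph{hat function} $h_r\in A(L)$, which is linear on every cone, equal to $1$ at $r$, and zero at the other vertices. For all $\xi\in E$ we have
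\begin{equation}\label{eq:hats}
\xi=\sum_r h_r(\xi)\,r.
\end{equation}

\begin{lemma}\label{lem:fan}
Suppose that a finite group acts on $L$, and let $\delta\in A(L)$. There is an invariant complete unimodular fan in $E$ such that $\delta$ is linear on each of its cones.
\end{lemma}
\begin{proof}
Take the kernels of the elements of a basis of $L$, the kernels of the nonzero differences between linear pieces of $\delta$, and all translates of these hyperplanes. They cut out an invariant complete rational fan, on whose cones $\delta$ is linear. By equivariant resolution of toric singularities, a rational fan invariant under a finite group of lattice automorphisms has an invariant unimodular subdivision \cite{AW97}, \cite{CHS05}.
\end{proof}

\section{Most general solutions and the $o$-groups in a variety}

We first rule out the two intermediate types. The property proved here is known as filtering unification \cite{GS04}.

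\begin{proposition}\label{prop:dich}
In any variety $\V$ of $l$-groups, two solutions of a finite system are always instances of a common solution. Consequently, a system with no most general solution has no minimal complete set of solutions, and $\V$ is either unitary or nullary.
\end{proposition}
\begin{proof}
Let $(f_i(y_1,\dots,y_m))_i$ and $(g_i(z_1,\dots,z_{m'}))_i$ be solutions, written in disjoint sets of generators. Add one more generator $t$, put $t^+=t\vee 1$ and $t^-=t^{-1}\vee 1$, and define
\[ y_j'=(y_j\wedge t^+)\vee (t^+)^{-1},\qquad z_j'=(z_j\wedge t^-)\vee (t^-)^{-1}. \]
These elements lie in the convex $l$-subgroups $C^+$ and $C^-$ generated by $t^+$ and $t^-$ respectively. Since $t^+\wedge t^-=1$, multiplication is an $l$-homomorphism on $C^+\times C^-$. Hence the elements
\[ f_i(y_1',\dots,y_m')\,g_i(z_1',\dots,z_{m'}') \]
form a solution. The substitution $t\mapsto\bigvee_j|y_j|$ sends each $y_j'$ to $y_j$ and each $z_j'$ to $1$, and so returns the first solution. The substitution $t\mapsto(\bigvee_j|z_j|)^{-1}$ returns the second.

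It follows that any two members of a complete set are instances of a single member. A minimal complete set therefore has just one element.
\end{proof}

To show that a variety is nullary we will use the equation $xy=yx$. The next lemma puts solvable $o$-groups in a convenient form. Recall that a nontrivial finitely generated $o$-group has a largest proper convex subgroup. This subgroup is normal, and the quotient is Archimedean, hence abelian.

\begin{lemma}\label{lem:solv}
Suppose that $\V$ contains a non-abelian solvable $o$-group. Then $\V$ contains an $o$-group with an abelian subgroup $M$ and an element $t$, larger than every element of $M$, that normalizes $M$ but does not centralize it.
\end{lemma}
\begin{proof}
The last non-abelian term of the derived series is metabelian. Thus $\V$ contains a non-abelian metabelian $o$-group $H=\langle a,b\rangle$ with $1<b<a$. The largest proper convex subgroup of $H$ contains $H'$, and contains neither $a$ nor $ab$. If $a$ or $ab$ fails to centralize $H'$, we take this element for $t$, and $M=H'$.

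Otherwise $H'$ is central. In a nonprincipal ultrapower of $H$, let $t$ be the class of $(a,a^2,a^3,\dots)$, and let $M$ be generated by $b$ and the ultrapower of $H'$. Then $M$ is abelian, normalized by $t$, and bounded above by $t$. In an $o$-group, an element that commutes with a positive power of $a$ also commutes with $a$. Hence $t$ does not commute with $b$.
\end{proof}

\begin{theorem}\label{th:null}
Let $\V$ be a variety of $l$-groups containing a non-abelian $o$-group that is free or solvable. Then the equation $xy=yx$ has no most general solution in $\V$. In particular, $\V$ is nullary.
\end{theorem}
\begin{proof}
Let $f,g$ be commuting elements of $F_\V(m)$, whose generators we call $x_1,\dots,x_m$. Write $f$ and $g$ as joins of meets of group words from a finite set $U$. For $v\in U$, let $[v]$ be the linear form on $\R^m$ whose coefficients are the exponent sums of $v$. Evaluating $f$ and $g$ in $\R$ gives continuous, positively homogeneous functions $\bar f,\bar g:\R^m\to\R$.

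Call $a\in\Z^m$ \emph{generic} if no coordinate of $a$ is zero, and distinct forms in $\{0\}\cup\{[v]:v\in U\}$ take distinct values at $a$. For generic $a$, there are unique forms $\lambda,\mu$ in this set with $\bar f(a)=\lambda(a)$ and $\bar g(a)=\mu(a)$. We claim that $\lambda$ and $\mu$ are linearly dependent. Suppose that they are not.

\textbf{Case 1.} $\V$ contains a non-abelian free $o$-group. Choose non-commuting elements $1<c<t$ in it. They freely generate a subgroup $H$, whose largest proper convex subgroup $C$ does not contain $t$. Define an $l$-homomorphism $\phi:F_\V(m)\to H$ by
\[ \phi(x_i)=c^it^{a_i}c^{-i}. \]
Since $H$ is totally ordered, $\phi(f)=\phi(v)$ and $\phi(g)=\phi(v')$ for some $v,v'\in U$. Modulo $C$ we have $\phi(x_i)\equiv t^{a_i}$, so genericity gives $[v]=\lambda$ and $[v']=\mu$. Thus $v$ and $v'$ are not powers of a common word, and so they do not commute in the free group. But the elements $\phi(x_i)$ freely generate a subgroup of $H$. Hence $\phi(f)$ and $\phi(g)$ do not commute, a contradiction.

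\textbf{Case 2.} $\V$ contains a non-abelian solvable $o$-group. Take $M$ and $t$ from Lemma \ref{lem:solv}. Then $M$ is convex and normal in $H=M\langle t\rangle$, with quotient $\Z$. We write $M$ additively, as a module over $\Z[\tau^{\pm1}]$ in which $\tau$ acts as conjugation by $t$.

Put $\alpha=\lambda(a)$ and $\beta=\mu(a)$. Since $\alpha\neq0$ and the forms are independent, there is an index $i$ at which their coefficients satisfy $\alpha\mu_i\neq\beta\lambda_i$. Given $u\in M$ and $q\geq 1$, define $\phi:F_\V(m)\to H$ by
\[ \phi(x_i)=u\,t^{qa_i},\qquad \phi(x_j)=t^{qa_j}\quad (j\neq i). \]
Collecting powers of $t$ on the right, as in the Fox calculus, we find that every word $v$ satisfies
\[ \phi(v)=\bigl(D_v(\tau^q)u\bigr)\,t^{q[v](a)}. \]
Here $D_v$ is a Laurent polynomial that does not depend on $u$ or $q$, and $D_v(1)$ is the exponent sum of $x_i$ in $v$.

As in Case 1, $\phi(f)=\phi(v)$ and $\phi(g)=\phi(v')$ for some $v,v'\in U$ with $[v]=\lambda$ and $[v']=\mu$. That these two elements commute means that $\Phi(\tau^q)u=0$, where
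\[ \Phi=(1-\tau^{\beta})D_v-(1-\tau^{\alpha})D_{v'}. \]
There are finitely many such polynomials $\Phi$. Each has a simple zero at $1$, since its derivative there is $\alpha\mu_i-\beta\lambda_i$.

For fixed $q$, the kernels of the operators $\Phi(\tau^q)$ cover $M\otimes\Q$. A rational vector space is not a finite union of proper subspaces, so one of these operators is zero. We may therefore fix $\Phi$ so that $\Phi(\tau^q)$ annihilates $M$ for infinitely many factorials $q$. In particular $\tau$ has a minimal polynomial on $M\otimes\Q$.

If $\zeta$ is a root of this minimal polynomial, then $\zeta\neq 0$ and $\Phi(\zeta^q)=0$ for infinitely many $q$, so $\zeta$ is a root of unity. Choose one of our factorials $q$ so large that $\zeta^q=1$ for every root $\zeta$. Each $\zeta$ is then a simple zero of $\Phi(\tau^q)$, and so the minimal polynomial divides $\tau^q-1$. As $M$ is torsion free, $t^q$ centralizes $M$. Since $H$ is an $o$-group, so does $t$. This contradiction proves the claim.

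The rays through generic points are dense in $\R^m$, and only finitely many pairs $(\lambda,\mu)$ occur. By the claim and continuity, the image of $(\bar f,\bar g):\R^m\to\R^2$ lies in a finite union of lines through the origin. If the solution $(z,z^k)$ is an instance of $(f,g)$, then sending $z$ to $1\in\Z$ shows that $(1,k)$ belongs to this image. This is possible for only finitely many $k$, so $(f,g)$ is not most general. The last assertion follows from Proposition \ref{prop:dich}.
\end{proof}

We now turn to the varieties at the opposite extreme, for which we need the following theorem of Reilly.

\begin{theorem}\cite{Re86}\label{th:reilly}
If every $o$-group in a variety $\V$ of $l$-groups is abelian, then the members of $\V$ are solvable, and $\V$ satisfies $x^ny^n=y^nx^n$ for some $n\geq1$.
\end{theorem}

Until the end of the proof of Theorem \ref{th:proj}, we fix such a variety $\V$ and such an $n$. As in Section 2, let $F=F_\V(s)$, and let $G$ be the free group on $x_1,\dots,x_s$. The group $G$ acts on the primes of $F$ by conjugation. We write $G_P$ for the stabilizer of $P$, and $R$ for the kernel of the action. Note that all the groups $T_P$ are now abelian.

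\begin{lemma}\label{lem:finite}
The subgroup $R$ contains all $n$-th powers and has finite index in $G$.
\end{lemma}
\begin{proof}
For $g\in G$ and $a\in F$, the elements $a$ and $g^nag^{-n}$ have the same $n$-th power. By \eqref{eq:sign} they lie in the same primes, so $g^n\in R$. Thus $G/R$ is a finitely generated solvable group of finite exponent, and is finite.
\end{proof}

Fix a transversal $Y$ of $R$ in $G$ and a finite generating set $S$ of $R$. For $k\in G$, and for an element $w=\bigvee_i\bigwedge_j v_{ij}$ of $F$, define
\[ u_k=\bigvee_{a\in S}|a^{-1}k^{-1}ak|,\qquad
w^*=\bigvee_{g\in Y}\Bigl|\bigvee_i\bigwedge_j g^{-1}v_{ij}^{\,n}\,g\Bigr|. \]
Both are $l$-group terms in elements of $R$.

\begin{lemma}\label{lem:detect}
Let $P$ be a prime of $F$. Then $u_k\in P$ if and only if $k\in G_P$, and $w^*\in P$ if and only if $I(w)\subset P$. In particular, $w^*\in I(w)$.
\end{lemma}
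\begin{proof}
We have $u_k\in P$ exactly when the homomorphisms $a\mapsto aP$ and $a\mapsto k^{-1}akP$ from $R$ to $T_P$ agree. They do if $k\in G_P$, because $T_P$ is abelian. Conversely, if they agree, then $\sigma_P$ and $\sigma_{kPk^{-1}}$ agree on $R$. By \eqref{eq:sign} and Lemma \ref{lem:finite} they agree on $G$, and so $kPk^{-1}=P$.

By \eqref{eq:sign}, the element $\bigvee_i\bigwedge_j g^{-1}v_{ij}^ng$ lies in $P$ exactly when $g^{-1}wg$ does. Thus $w^*\in P$ if and only if $w$ lies in every conjugate of $P$, which is to say that $I(w)\subset P$. The last assertion follows because $I(w)$ is an intersection of primes.
\end{proof}

Our aim is to find an endomorphism of $F$ that kills $w$ and induces the identity on $F/I(w)$. In the abelian case, Beynon's argument obtains one from a piecewise linear retraction onto the zero set of $w$. We will use one such retraction for each possible stabilizer, beginning with the largest. Once the larger stabilizers have been dealt with, the remaining symmetry acts freely on the vertices that must be removed. This is what allows the retraction to be realized in $F$.

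\begin{proposition}\label{prop:step}
Let $K$ be a subgroup with $R\subset K\subset G$, and let $w\in F$. Suppose that $I(w)$ lies in every prime whose stabilizer properly contains $K$. Then there is an $l$-endomorphism $e$ of $F$ such that:
\begin{enumerate}
\item $e(a)\equiv a$ modulo $I(w)$ for all $a\in F$, and
\item $I(e(w))$ lies in every prime whose stabilizer is $K$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Step 1: the fan.} The group $K$ is free of finite rank. Let $L$ be its abelianization, write $[k]$ for the class of $k\in K$, and put $E=\mathrm{Hom}(L,\R)$. Let $F(K)$ be the free $l$-group on a basis of $K$. An element $b\in F(K)$ has an image in $F$, which we still call $b$, and an image $\bar b\in A(L)$. If $K\subset G_P$, then $F(K)$ maps into $N(P)$. Since $T_P$ is abelian, there is then an $l$-homomorphism
\[ \pi_P:A(L)\to T_P\quad\mbox{with}\quad \pi_P(\bar b)=bP\quad\mbox{for all } b\in F(K). \]

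The finite group $W=N_G(K)/K$ acts on $E$ by $\xi^\gamma([k])=\xi([\gamma k\gamma^{-1}])$. Conjugation by $\gamma\in N_G(K)$ extends to $F(K)$, and
\begin{equation}\label{eq:equiv}
\overline{\gamma^{-1}b\gamma}\,(\xi^\gamma)=\bar b(\xi).
\end{equation}
Regarding $w^*$ and the $u_k$ as elements of $F(K)$, set
\[ d=w^*\wedge\bigwedge_{k\in Y\setminus K}u_k,\qquad \delta=\bar d. \]
If $K=G$, this means $d=w^*$. We have $\delta\geq 0$.

The zero set of $\delta$ is $W$-invariant. Indeed, the class $[g^{-1}v_{ij}^ng]$ depends only on the coset $gK$, and $W$ permutes these cosets by right multiplication, so the function $\overline{w^*}$ is invariant. The zero set of $\bar u_k$ is the subspace
\[ E_k=\{\xi\in E:\xi([a])=\xi([k^{-1}ak])\mbox{ for all }a\in R\}. \]
It depends only on $kK$, and $W$ permutes the subspaces $E_k$ with $k\notin K$.

Choose a fan for $W$ and $\delta$ by Lemma \ref{lem:fan}. Call a vertex $r$ \emph{good} if $\delta(r)=0$, and \emph{bad} otherwise. A vertex fixed by some $\gamma\in N_G(K)\setminus K$ lies in $E_\gamma$, and so is good. Thus $W$ acts freely on the bad vertices. Let $B$ be a set of representatives for their orbits. Finally, define
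\[ \rho:E\to E,\qquad \rho(\xi)=\sum_{r\ \mathrm{good}}h_r(\xi)\,r. \]
The point $\rho(\xi)$ lies in a cone of the fan spanned by good vertices, and $\delta$ is linear on this cone. Hence $\delta\circ\rho=0$.

\textbf{Step 2: the endomorphism.} Let $r\in B$. As $\delta(r)$ is a positive integer, comparing values at the vertices gives $0\leq h_r\leq\delta$. Choose $b_r'\in F(K)$ with image $h_r$, and put $b_r=|b_r'|\wedge d$. Then $\bar b_r=h_r$ and $1\leq b_r\leq d$. By Lemma \ref{lem:detect}, we have $b_r\in I(w)$, and
\begin{equation}\label{eq:vanish}
b_r\in P\quad\mbox{whenever }G_P\not\subset K.
\end{equation}

Let $\Gamma$ be the Schreier graph of $K$. Its nodes are the cosets $gK$, and it has an edge $(i,gK)$ from $gK$ to $x_igK$ for each $i$. Words are read along paths from right to left. We have $H_1(\Gamma;\Z)=L$, where a closed path based at $gK$ and labelled $k$ has class $[g^{-1}kg]$. Each $r\in B$ is thus an element of $H^1(\Gamma;\Z)$, and we represent it by an integer valued function $c_r$ on the edges.

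Let $g$ run over representatives for the left cosets of $K$, and define
\[ y_i=\prod_{r\in B}\prod_{g}\,(g\,b_r\,g^{-1})^{-c_r(i,gK)},\qquad e(x_i)=x_iy_i, \]
with the factors taken in any fixed order. Since $F$ is free, this determines an $l$-endomorphism $e$. Each $y_i$ lies in $I(w)$, so (1) holds.

\textbf{Step 3: the action on cosets.} Fix a prime $P$ with $G_P=K$. The abelian group $T_P$ acts on $F/P$ by right multiplication, and this action commutes with the left action of $F$. We write it additively. Every coset of $P$ has the form $fP$ with $f\in G$, and the $T_P$-orbit of $fP$ corresponds to the node $fK$ of $\Gamma$.

Consider the factor $gb_rg^{-1}$ acting on $fP$. With $\gamma=g^{-1}f$, we have
\[ gb_rg^{-1}\cdot fP=f\,(\gamma^{-1}b_r\gamma)P. \]
If $\gamma\notin N_G(K)$, then the stabilizer $\gamma K\gamma^{-1}$ of $\gamma P\gamma^{-1}$ differs from $K$ and has the same finite index, so it is not contained in $K$. By \eqref{eq:vanish}, the factor fixes $fP$. If $\gamma\in N_G(K)$, then $\overline{\gamma^{-1}b_r\gamma}=h_{r^\gamma}$ by \eqref{eq:equiv}, and the factor sends $fP$ to $fP+\pi_P(h_{r^\gamma})$.

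The second possibility occurs exactly for the cosets $gK=f\gamma^{-1}K$ with $\gamma\in W$. Therefore
\begin{equation}\label{eq:action}
e(x_i)\cdot fP=x_ifP-\sum_{r\in B}\sum_{\gamma\in W}c_r(i,f\gamma^{-1}K)\,\pi_P(h_{r^\gamma}).
\end{equation}
In particular, $e(g)P$ and $gP$ lie in the same $T_P$-orbit for every $g\in G$, so that
\begin{equation}\label{eq:conj}
e(g)Pe(g)^{-1}=gPg^{-1}.
\end{equation}

Now let $k\in K$, and apply \eqref{eq:action} along the closed path based at $K$ and labelled $k$. The graph automorphism $fK\mapsto f\gamma^{-1}K$ carries this path to one of class $[\gamma k\gamma^{-1}]$, along which $c_r$ sums to $r([\gamma k\gamma^{-1}])=r^\gamma([k])$. Because $W$ acts freely on the bad vertices, $r^\gamma$ runs over each of them exactly once. So $e(k)\in N(P)$, and by \eqref{eq:hats} its class in $T_P$ is
\[ \pi_P\Bigl([k]-\sum_{r\ \mathrm{bad}}r([k])\,h_r\Bigr)=\pi_P([k]\circ\rho). \]
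Since $K$ generates $F(K)$ as an $l$-group, it follows that $e(b)P=\pi_P(\bar b\circ\rho)$ for all $b\in F(K)$. Taking $b=d$, we find that $e(d)\in P$.

\textbf{Step 4: proof of (2).} The prime $P'=e^{-1}(P)$ contains $d$. It is normalized by $K$, because $e(K)\subset N(P)$. Being prime, it contains either $w^*$ or some $u_k$ with $k\notin K$. In the first case $I(w)\subset P'$ by Lemma \ref{lem:detect}. In the second case the same lemma shows that $G_{P'}$ properly contains $K$, and then $I(w)\subset P'$ by hypothesis.

Thus $e(g^{-1}wg)\in P$ for all $g\in G$. By \eqref{eq:conj}, the element $e(w)$ lies in every conjugate of $P$, and so $I(e(w))\subset P$.
\end{proof}

\begin{theorem}\label{th:proj}
Let $\V$ be a variety of $l$-groups in which every $o$-group is abelian. Then every finitely presented member of $\V$ is projective in $\V$, and $\V$ is unitary.
\end{theorem}
\begin{proof}
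A finite system $w_1=\dots=w_p=1$ is equivalent to the single equation $w=1$, where $w=\bigvee_i|w_i|$. So a finitely presented member of $\V$ has the form $F/I(w)$.

List the finitely many subgroups between $R$ and $G$ as $K_1,\dots,K_N$, in order of nondecreasing index. Starting from $w^{(0)}=w$, apply Proposition \ref{prop:step} to $K_j$ and $w^{(j-1)}$ to obtain an endomorphism $e_j$, and put $w^{(j)}=e_j(w^{(j-1)})$. By (1), $I(w^{(j)})\subset I(w^{(j-1)})$. Together with (2), this shows inductively that $I(w^{(j)})$ lies in every prime whose stabilizer is one of $K_1,\dots,K_j$. The hypothesis of the proposition therefore holds at each stage.

At the end, $w^{(N)}$ lies in every prime, and so equals $1$. Thus $e=e_N\circ\dots\circ e_1$ kills $I(w)$, and it is congruent to the identity modulo $I(w)$. It induces a section of $F\to F/I(w)$, so $F/I(w)$ is a retract of $F$ and is projective.

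Finally, $(e(x_1),\dots,e(x_s))$ is a solution of $w=1$. Any solution is given by an $l$-homomorphism $\phi:F\to F_\V(m)$ that kills $I(w)$, and then $\phi=\phi\circ e$. Hence our solution is most general.
\end{proof}

Combining the two theorems gives a complete answer for solvable varieties.

\begin{corollary}\label{cor:solvable}
For a variety $\V$ of solvable $l$-groups, the following are equivalent:
\begin{enumerate}
\item every $o$-group in $\V$ is abelian;
\item $\V$ satisfies $x^ny^n=y^nx^n$ for some $n\geq1$;
\item every finitely presented member of $\V$ is projective in $\V$;
\item $\V$ is unitary;
\item the equation $xy=yx$ has a most general solution in $\V$.
\end{enumerate}
If these conditions fail, then $\V$ is nullary.
\end{corollary}
\begin{proof}
Theorem \ref{th:reilly} shows that (1) implies (2). The converse holds because elements of an $o$-group commute whenever their $n$-th powers do. Theorem \ref{th:proj} shows that (1) implies (3), and the last paragraph of its proof shows that (3) implies (4). Clearly (4) implies (5). If (1) fails, then by Theorem \ref{th:null} so does (5), and $\V$ is nullary.
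\end{proof}

\section{Examples}

\subsection{The variety of all lattice ordered groups}
The integral Heisenberg group is non-abelian, nilpotent of class two, and can be totally ordered. Applying Theorem \ref{th:null} to it settles the most familiar varieties.

\begin{corollary}
The variety of all $l$-groups is nullary. So are the varieties of normal valued $l$-groups, of representable $l$-groups, of nilpotent $l$-groups of class at most $c$, and of solvable $l$-groups of derived length at most $c$, for every $c\geq2$.
\end{corollary}

The situation may be compared with that in free groups, where the pairs $(z^p,z^q)$ with $p,q$ coprime, taken up to a common sign, form a minimal complete set of solutions of $xy=yx$. In free $l$-groups, Proposition \ref{prop:dich} merges any finite number of these into one solution. The proof of Theorem \ref{th:null} shows that no solution merges infinitely many.

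\subsection{Varieties in which powers commute}
Let $\mathcal{L}_n$ be the variety defined by $x^ny^n=y^nx^n$. For $n\geq 2$ it is not abelian, since it contains Scrimger's group $\Z^n\rtimes\Z$ \cite{Sc75}. Here $\Z$ permutes the coordinates cyclically, and $(u,k)\geq 1$ if $k>0$, or if $k=0$ and $u$ has nonnegative coordinates. By Theorem \ref{th:proj}, every subvariety of $\mathcal{L}_n$ is unitary. The same theorem also describes the quasivarieties contained in $\mathcal{L}_n$.

\begin{corollary}
Every quasivariety contained in $\mathcal{L}_n$ is a variety. In particular, a quasi-identity that holds in the free members of a subvariety of $\mathcal{L}_n$ holds in all its members.
\end{corollary}
\begin{proof}
Let $\mathcal{Q}\subset\mathcal{L}_n$ be a quasivariety, and let $\V$ be the variety that it generates. The free members of $\V$ lie in $\mathcal{Q}$. By Theorem \ref{th:proj}, the finitely presented members of $\V$ embed in free ones, and so lie in $\mathcal{Q}$ too. Every member of $\V$ is a direct limit of finitely presented members, and quasivarieties are closed under direct limits. Hence $\mathcal{Q}=\V$.
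\end{proof}

\subsection{Varieties with no non-abelian solvable $o$-group}
Theorem \ref{th:null} still applies to such a variety if it contains an ordered free group of rank two. A variety escapes both of our theorems only if it contains a non-abelian $o$-group, while none of its $o$-groups has a non-abelian free or solvable subgroup. We do not know whether such a variety exists. If one does, then by Proposition \ref{prop:dich} it is unitary or nullary, but our arguments do not decide which.

\begin{thebibliography}{99}

\bibitem{AW97} D. Abramovich and J. Wang, \emph{Equivariant resolution of singularities in characteristic $0$}, Math. Res. Lett. 4 (1997), 427--433.

\bibitem{AL94} M. H. Albert and J. Lawrence, \emph{Unification in varieties of groups: nilpotent varieties}, Canad. J. Math. 46 (1994), 1135--1149.

\bibitem{BS01} F. Baader and W. Snyder, \emph{Unification theory}, in Handbook of Automated Reasoning, Vol. I, Elsevier, 2001, 445--532.

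\bibitem{Be77} W. M. Beynon, \emph{Applications of duality in the theory of finitely generated lattice-ordered abelian groups}, Canad. J. Math. 29 (1977), 243--254.

\bibitem{Cl09} A. Clay, \emph{Free lattice ordered groups and the topology on the space of left orderings of a group}, arXiv:0909.0273.

\bibitem{CM20} A. Colacito and V. Marra, \emph{Orders on groups, and spectral spaces of lattice-groups}, arXiv:1901.07638.

\bibitem{CHS05} J.-L. Colliot-Th\'el\`ene, D. Harari and A. N. Skorobogatov, \emph{Compactification \'equivariante d'un tore (d'apr\`es Brylinski et K\"unnemann)}, Expo. Math. 23 (2005), 161--170.

\bibitem{Co70} P. Conrad, \emph{Free lattice-ordered groups}, J. Algebra 16 (1970), 191--203.

\bibitem{Da95} M. R. Darnel, \emph{Theory of Lattice-Ordered Groups}, Marcel Dekker, 1995.

\bibitem{Gh97} S. Ghilardi, \emph{Unification through projectivity}, J. Logic Comput. 7 (1997), 733--752.

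\bibitem{GS04} S. Ghilardi and L. Sacchetti, \emph{Filtering unification and most general unifiers in modal logic}, J. Symbolic Logic 69 (2004), 879--906.

\bibitem{MS13} V. Marra and L. Spada, \emph{Duality, projectivity, and unification in {\L}ukasiewicz logic and MV-algebras}, Ann. Pure Appl. Logic 164 (2013), 192--210.

\bibitem{Re86} N. R. Reilly, \emph{Varieties of lattice ordered groups that contain no non-abelian $o$-groups are solvable}, Order 3 (1986), 287--297.

\bibitem{Sc75} E. B. Scrimger, \emph{A large class of small varieties of lattice-ordered groups}, Proc. Amer. Math. Soc. 51 (1975), 301--306.

\end{thebibliography}

\end{document}
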